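\documentclass[prl,a4paper,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\moy}[1]{\langle #1 \rangle}

\begin{document}

\title{Exact fidelity thresholds for the black-box certification of qubit teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well two classical black boxes can fake the teleportation of a qubit when the Pauli correction is applied only to the data. If Bob's statistics are linear in his measurement direction, the highest classical average fidelity is exactly $3(8+\pi)/(16\sqrt2)-1/2\approx 97.7\%$; the best simulation known so far reached $87\%$. The proof is an explicit local model, which teleports $12\%$ of the Bloch sphere perfectly. If the fidelity is sampled on the six Pauli eigenstates, $85.4\%$ suffices for certification with no assumption on the statistics. No test can do better, because teleportation through a Werner state is local if and only if the visibility is at most $1/\sqrt2$. In particular, some Bell-nonlocal states give local teleportation statistics.
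\end{abstract}
\maketitle

\textit{Introduction.--} The quality of quantum teleportation \cite{BBC} is usually judged by comparing the average fidelity $\bar F$ with a classical benchmark. For a trusted qubit in an unknown state, the benchmark is $2/3$ \cite{Popescu}. For a known state, Gisin gave a classical protocol with $\bar F\approx0.87$ \cite{Gisin}. \.Zukowski showed that perfect teleportation, with the classical channel cut, violates the CHSH inequality \cite{CHSH,Zuk}. He suggested that teleportation may be nonlocal whenever the shared state is. Clifton and Pope refuted the version of this conjecture restricted to CHSH and left the general one open. They also proved that $\bar F\gtrsim0.90$ implies a violation in the standard protocol \cite{CP}.

For teleportation through a Werner state of visibility $\lambda$, Barrett proved locality at $\lambda=1/2$ and nonlocality for $\lambda>1/\sqrt2$ \cite{Barrett}. A recent theorem of Zhang \textit{et al.} on general measurements \cite{Zhang} extends the local range to $\lambda\le1/K_G(3)\approx0.692$, where $K_G(3)$ is the Grothendieck constant of order three (see \cite{Porto} for current bounds). Beyond that point the state itself is nonlocal \cite{AGT,Vertesi}, so no model for the state can close the gap.

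Ho, Bancal and Scarani (HBS) posed the problem in device-independent terms \cite{HBS}. They noted that certification is impossible if Bob's box receives Alice's two bits, as a consequence of \cite{TB}. If it does not, they found two sufficient conditions. The first is $\bar F>85.4\%$, for statistics of the Werner form. The second is $\bar F>97.7\%$, under three assumptions: Bob's statistics are linear in his setting, Alice's outcomes are uniform, and the corrected state does not depend on her outcome. Both conditions come from one family of CHSH tests, so better Bell inequalities might have lowered them. The later schemes of which we are aware use characterized operations \cite{CSS,Sanders} or additional parties \cite{BSS,RKB}, and do not address this question.

In this paper we determine both thresholds exactly, taking all Bell inequalities into account. We prove that $97.7\%$ suffices under linearity alone, and we construct a local model that attains it. This closes the interval between $87\%$ and $97.7\%$. We also show that $85.4\%$ suffices with no assumption if the inputs are suitably chosen, and that this value is optimal too.

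\textit{Operational description.--} We use the scenario of \cite{HBS} without active compensation. Alice's box receives a unit vector $\vec a$, the Bloch vector to be teleported. Bob's box receives a unit vector $\vec b$ and returns $\beta=\pm1$. We label Alice's four outcomes by the vertices of the tetrahedron
\begin{equation}
\mathcal T=\{\vec s\in\{\pm1\}^3:\ s_1s_2s_3=1\}\,,
\end{equation}
so that the Pauli correction is $\mathbf R_s=\mathrm{diag}(s_1,s_2,s_3)$. The statistics $P(\vec s,\beta|\vec a,\vec b)$ are \textit{local} if the boxes can produce them from shared randomness. Otherwise they certify entanglement.

We call the statistics \textit{linear} if
\begin{equation}
P(\vec s,\beta|\vec a,\vec b)=P(\vec s|\vec a)\,\frac{1+\beta\,\vec V_s(\vec a)\cdot\vec b}{2}\,.\label{lin}
\end{equation}
Positivity gives $|\vec V_s|\le1$; the dependence on $\vec a$ and $\vec s$ is arbitrary. The mean corrected vector and the average fidelity for an input distribution $\mu$ are
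\begin{align}
\vec A(\vec a)&=\sum_{\vec s}P(\vec s|\vec a)\,\mathbf R_s\vec V_s(\vec a)\,,\\
\bar F_\mu&=\int d\mu(\vec a)\,\frac{1+\vec A(\vec a)\cdot\vec a}{2}\,.
\end{align}
We write $\bar F$ when $\mu$ is uniform on the sphere. Throughout, $i,j,k$ are distinct indices in $\{1,2,3\}$, the $\hat e_j$ are the coordinate axes, and $(y)_+=\max(y,0)$.

\textit{Certification from the average fidelity.--} We first extend the CHSH argument of \cite{HBS} to all linear statistics. Alice keeps the bit $s_i$ on input $\vec a$, and the bit $s_j$ on input $\vec a'$. Bob uses $\vec b_\pm=\cos\varphi\,\hat e_i\pm\sin\varphi\,\hat e_j$. Equation \eqref{lin} gives
\begin{equation}
\mathrm{CHSH}=2\cos\varphi\,A_i(\vec a)+2\sin\varphi\,A_j(\vec a')\,.
\end{equation}
For local statistics this is at most 2 for every $\varphi$. With $h_j=\sup_{\vec a}|A_j(\vec a)|$, it follows that
\begin{equation}
h_i^2+h_j^2\le1\,.\label{chsh}
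\end{equation}
Hence $h_i+h_j\le\sqrt2$ and $h_1+h_2+h_3\le3/\sqrt2$.

Suppose that $\mu$ is invariant under the cyclic permutation $\Pi$ of the axes. Replacing $\vec A(\vec a)$ by $\frac13\sum_{n=0}^2\Pi^{-n}\vec A(\Pi^n\vec a)$ then leaves $\bar F_\mu$ unchanged. The new vector has norm at most 1, and each of its components is bounded by $(h_1+h_2+h_3)/3$. It therefore belongs to
\begin{equation}
Q=\{\vec v:\ |\vec v|\le1,\ \ |v_j|\le1/\sqrt2\ \text{for all }j\}\,.
\end{equation}
So all local linear statistics satisfy
\begin{equation}
\bar F_\mu\le\int d\mu(\vec a)\,\frac{1+H(\vec a)}2\,,\quad H(\vec a)=\max_{\vec v\in Q}\vec a\cdot\vec v\,.\label{bound}
\end{equation}

If $\vec a\in Q$, then $H=1$. Otherwise $\vec a$ makes an angle $\vartheta<\pi/4$ with one of the six vectors $\pm\hat e_j$. Let $v_\parallel$ be the component of $\vec v\in Q$ along that vector, and $v_\perp$ the length of the remainder. Since $v_\parallel\le1/\sqrt2$ and $v_\parallel+v_\perp\le\sqrt2$,
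\begin{align*}
\vec a\cdot\vec v&\le(\cos\vartheta-\sin\vartheta)\,v_\parallel+\sin\vartheta\,(v_\parallel+v_\perp)\\
&\le\cos(\pi/4-\vartheta)\,.
\end{align*}
Equality holds for the unit vector at polar angle $\pi/4$ on the meridian of $\vec a$, which lies in $Q$. For uniform inputs, the six caps give $\bar F\le F^*$ with
\begin{align}
F^*&=1-\frac32\int_0^{\pi/4}\big[1-\cos(\tfrac\pi4-\vartheta)\big]\sin\vartheta\,d\vartheta\nonumber\\
&=\frac{3(8+\pi)}{16\sqrt2}-\frac12\approx0.97718\,.\label{Fstar}
\end{align}
This is the number found by HBS, now obtained from linearity alone. To show that it is attained we need local models, and we begin with a simple one.

\textit{A classical simulation with a shared tetrahedron.--} Consider the two polytopes
\begin{align*}
K&=\{\vec p:\ |p_j|\le1\ \text{for all }j,\ \ \textstyle\sum_j|p_j|\le2\}\,,\\
K^*&=\{\vec x:\ |x_i|+|x_j|\le1\ \text{for all }i\ne j\}\,.
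\end{align*}
We claim that, if Alice holds any $\vec p\in K$ and Bob any $\vec x\in K^*$, they can locally produce
\begin{equation}
P(\vec s,\beta)=\frac18\Big[1+\beta\sum_js_j\,p_j\,x_j\Big]\,.\label{prod}
\end{equation}

The boxes share a uniform $\vec t\in\mathcal T$ and an independent uniform sign $\epsilon$. The vertices of the cuboctahedron $K$ are $(\pm1,\pm1,0)$ and their permutations. These are exactly the vectors $(\vec q_+-\vec q_-)/2$ with $\vec q_+\ne\vec q_-$ in $\mathcal T$. Alice can therefore privately draw $\vec q_+,\vec q_-\in\mathcal T$ with $\moy{\vec q_+-\vec q_-}=2\vec p$. She outputs $\vec s=\mathbf R_t\,\vec q_\epsilon$.

On Bob's side, any two of the four numbers $\vec t\cdot\vec x$ differ by $2|x_i\pm x_j|\le2$ for some $i\ne j$. So there is an offset $\gamma(\vec x)$ with $|\vec t\cdot\vec x+\gamma|\le1$ for all $\vec t\in\mathcal T$. Bob outputs $\beta$ with mean $\epsilon\,(\vec t\cdot\vec x+\gamma)$.

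Then $\vec s$ is uniform and $\moy\beta=0$. The $t_j$ have zero mean and are pairwise uncorrelated, so
\begin{equation*}
\moy{s_j\beta}=\moy{\epsilon\,q_{\epsilon,j}}\,\moy{t_j(\vec t\cdot\vec x+\gamma)}=p_jx_j\,.
\end{equation*}
The functions $1,s_1,s_2,s_3$ span all functions on $\mathcal T$, so these moments prove \eqref{prod}.

A shared vertex of the tetrahedron already appears in the HBS variant of Gisin's protocol. Splitting Alice's response into an odd part, which carries the correlations, and an even part, which keeps it a probability distribution, is an idea used in \cite{Renner,Zhang}.

\textit{A first application: Bell-diagonal resources.--} The standard protocol with a Bell-diagonal state gives uniform outcomes and $\vec V_s(\vec a)=\mathbf R_s\Lambda\vec a$, with $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$. \textit{These statistics are local if and only if}
\begin{equation}
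\lambda_i^2+\lambda_j^2\le1\quad\text{for all }i\ne j\,.\label{belldiag}
\end{equation}
Necessity is \eqref{chsh}. For sufficiency, use \eqref{prod} with $\vec p=\vec a$ and $\vec x=\Lambda\vec b$. Indeed $\sum_j|a_j|\le\sqrt3<2$, and $|\lambda_ib_i|+|\lambda_jb_j|\le1$ by the Cauchy--Schwarz inequality.

For Werner states the threshold is thus exactly $\lambda=1/\sqrt2$. The states with $1/K_G(3)<\lambda\le1/\sqrt2$ violate a Bell inequality \cite{AGT,Vertesi}, yet their teleportation statistics are local for all $\vec a$ and $\vec b$. This disproves \.Zukowski's conjecture for the standard protocol in the general form left open in \cite{CP}.

\textit{Highest fidelity without any Bell violation.--} We now come to the main result. \textit{For every assignment $\vec a\mapsto\vec v(\vec a)\in Q$, the statistics}
\begin{equation}
P(\vec s,\beta|\vec a,\vec b)=\frac18\big[1+\beta\,(\mathbf R_s\vec v(\vec a))\cdot\vec b\,\big]\label{main}
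\end{equation}
\textit{are local.}

By \eqref{prod}, it is enough to find a further shared variable $\xi$ and vectors $\vec p(\vec v,\xi)\in K$, $\vec x(\vec b,\xi)\in K^*$ such that
\begin{equation}
\moy{p_nx_n}=v_nb_n\,,\qquad n=1,2,3\,.\label{goal}
\end{equation}
Each party may multiply any component by a number in $[-1,1]$ without leaving the corresponding polytope. So we may take all $v_n,b_n\ge0$. We may also take $|\vec v|=1$: moving from $\vec v$ towards $(1,1,1)/\sqrt2$, one reaches a unit vector of $Q$ with no smaller component. Set
\begin{equation*}
u_n=\sqrt2\,v_n\in[0,1]\,,\qquad B_n=\sqrt2\,b_n\,,
\end{equation*}
so that $\sum_nu_n^2=\sum_nB_n^2=2$.

Bob starts by choosing three slopes $\kappa_n$.
\begin{itemize}
\item \textit{Case A:} all $B_n\le1$. He takes $\vec\kappa=(1,1,1)$.
\item \textit{Case B:} one component exceeds 1. Our requirements on Bob will be symmetric in the indices, so we may label them such that $B_1>1\ge B_2\ge B_3$. With $r=\sqrt{B_2^2+B_3^2}<1$, he takes $\vec\kappa=(2-r,r,r)$.
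\end{itemize}
In case B we have $B_1+r\le\sqrt{2(B_1^2+r^2)}=2$. Hence, in both cases,
\begin{equation}
\kappa_i+\kappa_j\le2\,,\qquad B_n\le\kappa_n\,.\label{kappa}
\end{equation}
For $\tau\in[0,1]$, split $B_n=c_n(\tau)+d_n(\tau)$ with
\begin{equation*}
c_n(\tau)=\min(B_n,\kappa_n\tau)\,,\quad d_n(\tau)=(B_n-\kappa_n\tau)_+\,.
\end{equation*}
By \eqref{kappa}, $d_n\le\kappa_n(1-\tau)$ and
\begin{equation*}
D_n\equiv\int_0^1d_n\,d\tau=\frac{B_n^2}{2\kappa_n}\,,
\end{equation*}
with $D_n=0$ if $\kappa_n=0$.

The variable $\xi$ consists of a uniformly random ordering $(i,j,k)$ of the indices, a fair coin that selects one of two types of round, and a real number specified below. We will arrange that the two types give
\begin{align}
\moy{p_nx_n}_{\mathrm I}&=\int_0^{u_n}c_n\,d\tau\,,\label{I}\\
\moy{p_nx_n}_{\mathrm{II}}&=\int_0^{u_n}d_n\,d\tau\,.\label{II}
\end{align}
The average of these is $u_nB_n/2=v_nb_n$, as required by \eqref{goal}.

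\textit{Rounds of type I.--} The boxes share $U$, uniform in $(0,1)$, and set $\theta_i=\sqrt U$, $\theta_j=\sqrt{1-U}$. For $n=i,j$, Alice takes $p_n=1$ if $\theta_n\le u_n$ and $p_n=0$ otherwise. She completes her vector with $p_k=2-p_i-p_j$. Since $u_i^2+u_j^2\ge1$, at least one of $p_i,p_j$ equals 1. So $\vec p$ is a permutation of $(1,1,0)$ and lies in $K$.

Bob takes
\begin{equation}
x_k=\frac{\kappa_k}2\,,\qquad x_n=\frac{3\,c_n(\theta_n)}{4\,\theta_n}-\frac{\kappa_n}4\quad(n=i,j)\,.
\end{equation}
Every component lies in $[-\kappa_n/4,\kappa_n/2]$, so $\vec x\in K^*$ by \eqref{kappa}.

Fix $n$. With probability $1/3$ it comes last in the ordering, and then $\moy{p_n}=2-u_i^2-u_j^2=u_n^2$. Otherwise $\theta_n$ has density $2\tau$ on $[0,1]$. Therefore
\begin{equation*}
\moy{p_nx_n}_{\mathrm I}=\frac{\kappa_nu_n^2}{6}+\frac23\int_0^{u_n}\!2\tau\Big[\frac{3c_n(\tau)}{4\tau}-\frac{\kappa_n}4\Big]d\tau\,.
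\end{equation*}
The two terms proportional to $\kappa_nu_n^2$ cancel, which leaves \eqref{I}.

\textit{Rounds of type II.--} Define
\begin{equation*}
w(\tau)=\frac{(1-\tau)(3-\tau)}4\,,\quad m_n=\int_0^1(d_n-w)_+\,d\tau\,,
\end{equation*}
and note that $\int_0^1w\,d\tau=1/3$. The boxes share $\theta\in[0,1]$ with density $3w$. Alice takes
\begin{equation}
p_i=\mathrm{sgn}(u_i-\theta)\,,\qquad p_j=1\,,\qquad p_k=0\,,
\end{equation}
which is a point of $K$.

Bob's strategy rests on two facts, proved in the next section. First,
\begin{equation}
d_n\le2w\quad\text{on }[0,1]\,.\label{env}
\end{equation}
Second, there are six numbers $G_{ij}$, depending only on $\vec b$, such that for every ordering
\begin{gather}
G_{ij}\ge m_i\,,\qquad G_{ij}+G_{ik}=D_i\,,\label{G1}\\
D_j+G_{ij}+G_{kj}\le\tfrac23\,.\label{G2}
\end{gather}

By \eqref{env}, the functions $(d_i-w)_+$ and $\min(d_i,w)$ both lie between $0$ and $w$. They add up to $d_i$, and their integrals are $m_i$ and $D_i-m_i$. By \eqref{G1}, some convex combination $g_{ij}$ of them has integral $G_{ij}$. The complementary combination $g_{ik}=d_i-g_{ij}$ then has integral $G_{ik}$. Bob takes
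\begin{equation}
x_i=\frac{g_{ij}(\theta)}{w(\theta)}\,,\qquad x_j=\eta_j(1-x_i)\,,\qquad x_k=0\,,
\end{equation}
where $\eta_j=D_j/(\frac23-G_{ij}-G_{kj})$, or $\eta_j=0$ if $D_j=0$. We have $x_i\in[0,1]$, and $\eta_j\in[0,1]$ by \eqref{G2}. So $\vec x\in K^*$.

Fix $n$, and call the other two indices $l$ and $l'$. Each ordering has probability $1/6$. The two orderings in which $n$ comes first contribute to $\moy{p_nx_n}_{\mathrm{II}}$ the amount
\begin{equation*}
\frac12\int_0^1\mathrm{sgn}(u_n-\tau)\,(g_{nl}+g_{nl'})\,d\tau=\int_0^{u_n}\!d_n\,d\tau-\frac{D_n}2\,.
\end{equation*}
The two in which it comes second contribute
\begin{equation*}
\frac{\eta_n}6\big[(1-3G_{ln})+(1-3G_{l'n})\big]=\frac{D_n}2\,.
\end{equation*}
The remaining two contribute nothing. The sum is \eqref{II}.

\textit{Bob's coefficients exist for every setting.--} It remains to prove \eqref{env}--\eqref{G2}.

\textit{Case A.} Here $d_n\le1-\tau\le2w$, which is \eqref{env}, and $D_n=B_n^2/2$. Take
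\begin{equation}
G_{ij}=\frac{1+B_i^2-B_j^2}6\,.
\end{equation}
Using $\sum_nB_n^2=2$, one finds $G_{ij}+G_{ik}=D_i$ and equality in \eqref{G2}. Since $4B_i-3\le B_i^2$ for $B_i\le1$,
\begin{equation*}
B_i-\tau-w=\frac{4B_i-3-\tau^2}4\le\frac{B_i^2-\tau^2}4\,.
\end{equation*}
Integrating the positive part gives $m_i\le B_i^3/6\le B_i^2/6\le G_{ij}$, which completes \eqref{G1}.

\textit{Case B.} For $n=2,3$ we have $d_n\le r(1-\tau)\le2w$. For $n=1$, note that
\begin{equation*}
B_1+r\tau\le\frac{B_1^2+1}2+\frac{r^2+\tau^2}2=\frac{3+\tau^2}2\,.
\end{equation*}
Subtracting $2\tau$ gives $B_1-\kappa_1\tau\le2w$. This proves \eqref{env}. It also implies $(d_n-w)_+\le d_n/2$, hence $2m_n\le D_n$.

Let $\rho=\max(r,\frac34)$. We will use the estimates
\begin{gather}
D_2+D_3=\frac r2\,,\qquad D_1\le1-\frac\rho2\,,\label{est1}\\
m_1\le\frac23-\frac r2\,,\qquad m_2\le\frac\rho2-\frac13\,,\qquad m_3=0\,.\label{est2}
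\end{gather}
The equality in \eqref{est1} follows from the formula for $D_n$. For the inequality, $D_1\le\kappa_1/2=1-r/2$ by \eqref{kappa}. Also $D_1=(2-r^2)/(4-2r)\le5/8$, because $4r^2-5r+2>0$ for all $r$.

For \eqref{est2}, observe that $(\frac34-\tau)_+\le w\le\frac34(1-\tau)$. By the upper bound, $d_n\le C(1-\tau)$ with $C\ge\frac34$ implies $m_n\le\frac C2-\frac13$. We apply this with $C=2-r$ for $n=1$ and with $C=\rho$ for $n=2$. Finally $B_3\le r/\sqrt2$, so $d_3\le r(\frac1{\sqrt2}-\tau)_+\le w$ and $m_3=0$.

Now put $Y=\max(m_2,\frac r2-\frac13)$. Since $2m_2\le D_2\le r/2$ and $m_2\le1/6$, we have $m_2\le Y\le\frac r2-m_2$. We can therefore choose
\begin{equation*}
G_{21}\in[m_2,D_2-m_2]\,,\qquad G_{31}\in[0,D_3]
\end{equation*}
with $G_{21}+G_{31}=Y$. Setting $G_{23}=D_2-G_{21}$ and $G_{32}=D_3-G_{31}$ gives \eqref{G1} for $i=2,3$. As $Y\le\frac\rho2-\frac13$, we have $D_1+Y\le\frac23$, which is \eqref{G2} for $j=1$.

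For $j=2,3$, condition \eqref{G2} reads
\begin{equation*}
G_{12}\le\frac23-\frac r2+G_{31}\,,\qquad G_{13}\le\frac23-\frac r2+G_{21}\,.
\end{equation*}
By \eqref{est2}, each right-hand side is at least $m_1$. Their sum is
\begin{equation*}
\frac43-r+Y\ \ge\ 1-\frac r2\ \ge\ D_1\ \ge\ 2m_1\,.
\end{equation*}
Hence there are $G_{12},G_{13}\ge m_1$ that obey both bounds and add up to $D_1$. All the conditions are met, and \eqref{main} is local. \hfill$\square$

\textit{Consequence 1: the classical limit is $97.7\%$.--} In \eqref{main}, let $\vec v(\vec a)$ be a point of $Q$ that attains $H(\vec a)$. The resulting statistics are local and linear, with $\vec A=\vec v$, and they saturate \eqref{bound}. So \textit{the right-hand side of \eqref{bound} is the exact maximum of $\bar F_\mu$ over local linear statistics, for every cyclically symmetric $\mu$. For uniform inputs it equals $F^*$.}

This assignment is the protocol $P_{crit}$ of \cite{HBS}, which was designed to evade one family of CHSH tests. We now know that it satisfies every Bell inequality. It has uniform outcomes and an outcome-independent corrected state, so checking those properties does not lower the threshold. Moreover, it reproduces ideal teleportation exactly, for every $\vec b$, on all pure inputs in $Q$. These cover a fraction $3/\sqrt2-2\approx12\%$ of the sphere.

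\textit{Consequence 2: an optimal test without assumptions.--} The function $H$ is smallest at the Pauli eigenstates $\pm\hat e_j$, which suggests testing only those. Let $\vec a$ be uniform on these six vectors. Let $\vec b$ be independent and uniform on the six vectors $(\hat e_i\pm\hat e_j)/\sqrt2$ with $i<j$. For arbitrary statistics, linear or not, define
\begin{equation}
\hat F=\frac12+\frac32\,\moy{\beta\,(\mathbf R_s\vec a)\cdot\vec b}\,.
\end{equation}
\textit{All local statistics satisfy}
\begin{equation}
\hat F\le\frac12\Big(1+\frac1{\sqrt2}\Big)\approx0.8536\,.\label{six}
\end{equation}

This is a symmetrized form of the inequality of \cite{Zuk}, and it suffices to check it on deterministic strategies. For these, the average in $\hat F$ factorizes as $\vec y\cdot\vec z$, with $\vec y=\frac16\sum_{\vec a}\mathbf R_{s(\vec a)}\vec a$ and $\vec z=\frac16\sum_{\vec b}\beta(\vec b)\,\vec b$. Clearly $|y_n|\le1/3$. Each of the three pairs of Bob's settings adds to $\vec z$ a vector of length $\sqrt2/6$ along one axis, so $\sum_n|z_n|\le1/\sqrt2$. This proves \eqref{six}.

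Now take any genuine teleportation device. By this we mean that Alice makes a fixed four-outcome measurement on the input qubit and her share of an arbitrary state, and Bob measures his qubit along $\vec b$. The statistics are linear, and $\vec A(\vec a)=M\vec a+\vec A_0$ is affine. Both sets of six vectors have second-moment matrix $\mathbb I/3$, as does the uniform distribution. Hence
\begin{equation*}
\hat F=\frac12+\frac16\,\mathrm{Tr}\,M=\bar F\,.
\end{equation*}
Every such device whose average fidelity exceeds the bound \eqref{six} is therefore certified, and the verifier assumes nothing about the form of the statistics. This removes the Werner-form assumption of \cite{HBS} and lowers the value $0.90$ of \cite{CP}. No test in this scenario has a lower threshold: the Werner state with $\lambda=1/\sqrt2$ has exactly this fidelity, and its statistics are local by \eqref{belldiag}.

\section{Summary}

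We have found the exact classical limits for black-box teleportation of a qubit without active compensation. For the uniformly averaged fidelity of linear statistics, the limit is $F^*\approx97.7\%$, and an explicit local model attains it. Sampling the Pauli eigenstates brings the threshold down to $85.4\%$ with no assumption, and no other choice of settings or of Bell inequality improves on this. For Bell-diagonal resources, \eqref{belldiag} is a complete criterion, which shows that a nonlocal state need not give nonlocal teleportation.

Our model also shows that the CHSH conditions \eqref{chsh} are sufficient for locality of all statistics of the form \eqref{main} with $h_1=h_2=h_3$. We have not determined whether this remains true for arbitrary assignments $\vec v(\vec a)$ with unequal $h_j$; the thresholds above do not depend on the answer.

\end{document}
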